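\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title{The critical hyperbola for Lane-Emden systems\\ with Grushin operators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In this paper, we prove the Lane-Emden conjecture for the Baouendi-Grushin operator $\Delta_x+|x|^{2\gamma}\Delta_y$, in all dimensions and for all $\gamma>0$, together with its converse. The system has a positive entire solution if and only if the exponents lie on or above the critical hyperbola of the homogeneous dimension. The nonexistence requires no symmetry, stability or condition at infinity. It follows from a Pohozaev type identity in integral form in the $x$ variables and a comparison of level intervals in the $y$ variables. The existence follows from a fixed point version of the shooting method. We also obtain the nonexistence for operators with several orders of degeneracy, universal local estimates, and a sharp criterion for circle invariant solutions on every Heisenberg group.
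\end{abstract}

\section{Introduction}

This paper is concerned with positive solutions of the degenerate Lane-Emden system
\begin{equation}\label{sys}
\left\{\begin{array}{l}
-\Delta_G u=v^q,\\
-\Delta_G v=u^p,
\end{array}\right.
\quad \mbox{in } R^N=R^m\times R^k,\quad p,q>0,
\end{equation}
where $m,k\ge1$, $\gamma>0$, and
$$
\Delta_G=\Delta_x+|x|^{2\gamma}\Delta_y
$$
is the Baouendi-Grushin operator. Its homogeneous dimension is $Q=m+(1+\gamma)k$. This operator is the basic model of an elliptic operator that degenerates along a submanifold, and (\ref{sys}) is the limit problem when solutions concentrate there. By a {\it solution} we mean a pair of continuous weak solutions whose gradients $(\nabla_x,|x|^\gamma\nabla_y)$ are locally square integrable. Classical solutions are included.

Recall the situation for the Laplacian in $R^N$. Serrin and Zou \cite{SZ} found positive solutions when $\frac1{p+1}+\frac1{q+1}\le\frac{N-2}{N}$. The Lane-Emden conjecture asserts that there are none otherwise. It was proved for radial solutions by Mitidieri \cite{Mi}, for $N\le4$ by Souplet \cite{So}, and in all dimensions in a recent preprint of OpenAI \cite{OAI}. Mei and Wei \cite{MW} extended the last proof to the fractional Laplacian.

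Our first theorem gives the complete answer for (\ref{sys}).

\begin{theorem}\label{th1}
The system (\ref{sys}) has a positive solution if and only if
\begin{equation}\label{super}
\frac1{p+1}+\frac1{q+1}\le\frac{Q-2}{Q}.
\end{equation}
When (\ref{super}) holds, there is a bounded positive solution which is radial and nonincreasing in $x$ and in $y$, with $u=v$ if $p=q$.
\end{theorem}

\paragraph{Remark 1.1.}
\begin{enumerate}
\item For the single equation $-\Delta_Gu=u^p$, the nonexistence for $1<p<\frac{Q+2}{Q-2}$ is due to Monticelli \cite{Mo} and Yu \cite{Yu}. The critical equation was studied by Monti and Morbidelli \cite{MM}. These works use the Kelvin transform. For systems, that method is confined to $p,q\le\frac{Q+2}{Q-2}$.

\item For (\ref{sys}), Liouville theorems are known for supersolutions in the Serrin range (cf. \cite{AM}, and \cite{DL} for one inequality) and for stable solutions (cf. \cite{DP}). To our knowledge, the full subcritical range was open for every $m$, $k$ and $\gamma$.

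\item If $\frac1{p+1}+\frac1{q+1}\le\frac{m-2}{m}$, then \cite{SZ} gives solutions independent of $y$. We know of no earlier construction for the rest of the supercritical range. There, (\ref{sys}) does not reduce to ordinary differential equations.
\end{enumerate}

Next, we consider the more general operator
\begin{equation}\label{L}
L=\Delta_x+\sum_{j=1}^k|x|^{2\gamma_j}\partial_{y_j}^2,\qquad \gamma_j\ge0,\qquad Q=m+\sum_{j=1}^k(1+\gamma_j)>2,
\end{equation}
and the system
\begin{equation}\label{Lsys}
-Lu=v^q,\qquad -Lv=u^p.
\end{equation}
When $pq>1$, its scaling exponents are
$$
a=\frac{2(q+1)}{pq-1},\qquad b=\frac{2(p+1)}{pq-1}.
$$

\begin{theorem}\label{th2}
The system (\ref{Lsys}) has no positive solution in $R^N$ if $p,q>0$ and
\begin{equation}\label{sub}
\frac1{p+1}+\frac1{q+1}>\frac{Q-2}{Q}.
\end{equation}
\end{theorem}

\begin{corollary}\label{co1}
Assume $pq>1$ and (\ref{sub}). There is $C=C(L,p,q)$ such that every positive solution of (\ref{Lsys}) in an open set $D\ne R^N$ satisfies
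$$
u(\xi)\le C\,d(\xi,R^N\setminus D)^{-a},\qquad v(\xi)\le C\,d(\xi,R^N\setminus D)^{-b},
$$
where $d$ is the control distance of $L$.
\end{corollary}

\paragraph{Remark 1.2.}
No Kelvin transform is known when the $\gamma_j$ are distinct, and Theorem \ref{th2} then appears to be new even for a single equation. We prove that (\ref{sub}) is sharp only when the $\gamma_j$ are equal.

\vskip 3mm

Finally, let $H^n=C^n\times R$ be the Heisenberg group, with sub-Laplacian $\Delta_H$ and homogeneous dimension $Q=2n+2$. A function is called {\it circle invariant} if $u(e^{i\vartheta}z,t)=u(z,t)$ for all real $\vartheta$.

\begin{corollary}\label{co2}
For every $n\ge1$, the system $-\Delta_Hu=v^q$, $-\Delta_Hv=u^p$ has a positive circle invariant solution in $H^n$ if and only if $\frac1{p+1}+\frac1{q+1}\le\frac{n}{n+1}$.
\end{corollary}

\paragraph{Remark 1.3.}
\begin{enumerate}
\item Birindelli and Prajapat \cite{BP} treated cylindrical solutions $u(|z|,t)$ of the subcritical single equation, and Ma and Ou \cite{MO} removed the symmetry. For systems, see Zheng \cite{Zh} on inequalities, and Kumar, Ruzhansky and Zhang \cite{KRZ} on the method of moving planes. Corollary \ref{co2} reaches the whole hyperbola, and for $n\ge2$ circle invariance is much weaker than cylindrical symmetry. Solutions without this invariance are not considered here.

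\item Singular solutions of the single equation for some supercritical exponents were constructed by Wei and Wu \cite{WW}. The solutions obtained here are bounded.
\end{enumerate}

The plan of the proofs comes from Lei and Li \cite{LL}. They derive a Pohozaev identity in integral form by differentiating the scaling of a potential. They also obtain supercritical solutions by shooting, where a Pohozaev identity excludes the alternative that the solution closes up in a bounded domain. We use the first idea in Propositions \ref{poh} and \ref{poh2}. We use the second in Section 4, with Schauder's theorem in place of the ODE and a blow-up limit as in \cite{ACGW}.

The Pohozaev identity can be localized at little cost in the $x$ variables, but not in the $y$ variables. There we compare pairs of level intervals. This device is taken from \cite{OAI} (see also \cite{MW}), and it is related to continuous Steiner symmetrization (cf. \cite{Br}, \cite{CHVY}). In \cite{OAI} and \cite{MW}, long intervals are discarded by averaging over directions in $R^N$. That is impossible for (\ref{L}): there may be only one admissible direction, and long intervals may carry a fixed part of the energy. The new step is Proposition \ref{press}. It works across one hyperplane at a time, and it handles intervals of every length by a truncation that uses $pq>1$.

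The paper is arranged as follows. Section 2 passes to the integral system and gives the basic estimates. Theorem \ref{th2} and Corollary \ref{co1} are proved in Section 3. Section 4 contains the existence part of Theorem \ref{th1} and the proof of Corollary \ref{co2}.

\section{The integral system}

In Sections 2 and 3, $L$ is the operator (\ref{L}). We also allow $m=0$. In that case $L$ is the Laplacian in $R^k$, $k\ge3$, all $\gamma_j$ are zero, and conditions on $x$ are void. Including this case makes our proof independent of the theorem of \cite{OAI}.

Write $\xi=(x,y)$ and $\nabla_L=(\nabla_x,|x|^{\gamma_1}\partial_{y_1},\dots,|x|^{\gamma_k}\partial_{y_k})$. Set
$$
\delta_\lambda\xi=(\lambda x,\lambda^{1+\gamma_1}y_1,\dots,\lambda^{1+\gamma_k}y_k),\qquad
\|\xi\|=\max\Big\{|x|,\max_j|y_j|^{\frac1{1+\gamma_j}}\Big\},
$$
and $\Omega_R=\{\|\xi\|<R\}$.

\subsection{The Green function}

We use the following known facts. The balls of the control distance $d$ satisfy
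\begin{equation}\label{box}
B(\xi,r)\subset\{\xi':|x'-x|<r,\ |y_j'-y_j|<r(r+|x|)^{\gamma_j}\ \forall j\}\subset B(\xi,Cr).
\end{equation}
Thus Lebesgue measure is doubling. Moreover, the Poincar\'e inequality for $\nabla_L$ holds on these balls (cf. \cite{FL}, \cite{Fr}, \cite{KL}).

Doubling and the Poincar\'e inequality imply the Harnack and weak Harnack inequalities, interior H\"older estimates for $-Lw=f$ with $f$ bounded, and two-sided Gaussian bounds for the heat kernel (cf. \cite{St}). In particular, nonnegative entire $L$-harmonic functions are constant, and a nonnegative continuous supersolution is either positive or identically zero. Integrating the heat kernel in time gives the symmetric Green function $G$, with
\begin{equation}\label{green}
G(\xi,\xi')\asymp\int_{d(\xi,\xi')}^\infty\frac{r\,dr}{|B(\xi,r)|},\qquad
G(\delta_\lambda\xi,\delta_\lambda\xi')=\lambda^{2-Q}G(\xi,\xi').
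\end{equation}
Write $Gf(\xi)=\int G(\xi,\xi')f(\xi')d\xi'$. If $f$ is bounded with compact support, then $Gf$ is a continuous weak solution of $-Lw=f$, and $|Gf|\le C_f(1+\|\xi\|)^{2-Q}$.

\begin{proposition}\label{ker}
The Green function has the form $G=G(x,x';s)$ with $s=y-y'$. It is even in each $s_j$, and for $\xi\ne\xi'$,
\begin{equation}\label{der}
0\le-s_j\partial_{s_j}G\le CG.
\end{equation}
If $L=\Delta_G$, then $G$ is radial and nonincreasing in $s$.
\end{proposition}

\begin{proof}
The Fourier transform in $y$ turns $L$ into $\Delta_x-\sum_j|x|^{2\gamma_j}\eta_j^2$. By the Feynman-Kac formula, the heat kernel of this operator is the heat kernel of $R^m$ times the expectation of $\exp(-\sum_jA_j\eta_j^2)$. Here $A_j>0$ is the time integral of $|x|^{2\gamma_j}$ along the Brownian bridge from $x$ to $x'$. Inverting the transform and integrating in time, we get
$$
G(x,x';s)=\int_{(0,\infty)^k}\prod_{j=1}^k(4\pi A_j)^{-1/2}e^{-s_j^2/(4A_j)}\,d\nu_{x,x'}(A)
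$$
with a positive measure $\nu_{x,x'}$. If the $\gamma_j$ are equal, so are the $A_j$.

This formula gives the symmetry and the monotonicity. It also gives $-s_j\partial_{s_j}G\le CG(x,x';s/2)$. By (\ref{box}) and (\ref{green}), $G$ changes by a bounded factor when each $s_j$ is multiplied by a factor in $[\frac12,2]$. Hence (\ref{der}) follows.
\end{proof}

\subsection{Estimates for entire solutions}

\begin{proposition}\label{est}
Let $(u,v)$ be a positive solution of (\ref{Lsys}) in $R^N$. Then $pq>1$, and
\begin{equation}\label{int}
u=G(v^q),\qquad v=G(u^p).
\end{equation}
For all $\xi$ and $r>0$,
\begin{equation}\label{mass}
\int_{B(\xi,r)}v^q\le Cr^{-a-2}|B(\xi,r)|,\qquad
\int_{d(\xi,\xi')\ge r}G(\xi,\xi')v^q(\xi')d\xi'\le Cr^{-a}.
\end{equation}
If $0\le\chi\le1$ is continuous, then
\begin{equation}\label{com}
|G(\chi v^q)(\xi)-\chi(\xi)u(\xi)|\le u(\xi)\sup_{B(\xi,r)}|\chi-\chi(\xi)|+Cr^{-a}.
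\end{equation}
The same estimates hold with $(u,v,q,a)$ replaced by $(v,u,p,b)$.
\end{proposition}

\begin{proof}
The maximum principle gives $u\ge G(1_{\Omega_R}v^q)$. Letting $R\to\infty$, we find that $u-G(v^q)$ is nonnegative and $L$-harmonic, hence constant. Likewise $v\ge G(u^p)$. Since $G1\equiv\infty$ by (\ref{green}), the constant is zero. The same argument applies to $v$, and (\ref{int}) follows.

Let $B=B(\xi,r)$. On $B\times B$ we have $G\ge cr^2/|B|$. Therefore
\begin{equation}\label{low}
\inf_Bu\ge\frac{cr^2}{|B|}\int_Bv^q\ge cr^2(\inf_Bv)^q,\qquad \inf_Bv\ge cr^2(\inf_Bu)^p.
\end{equation}
Thus $(\inf_Bu)^{1-pq}\ge cr^{2(q+1)}$. If $pq\le1$, this fails for large $r$. Hence $pq>1$ and $\inf_Bu\le Cr^{-a}$, and (\ref{low}) yields the first estimate in (\ref{mass}).

By (\ref{green}) and Fubini's theorem, the second integral in (\ref{mass}) is at most
$$
C\int_r^\infty\frac{\rho}{|B(\xi,\rho)|}\Big(\int_{B(\xi,\rho)}v^q\Big)d\rho\le Cr^{-a}.
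$$
Finally, (\ref{com}) follows by splitting the potential at distance $r$.
\end{proof}

From now on $pq>1$. Put
$$
\theta=\frac1{p+1}+\frac1{q+1},\qquad \kappa=a+b+2,\qquad h=\max\{u^{1/a},v^{1/b}\}.
$$
Then $pa=b+2$, $qb=a+2$, $\kappa=a(p+1)=b(q+1)$ and $\theta=1-2/\kappa$. So (\ref{sub}) is equivalent to $\kappa>Q$. The system is invariant under translations in $y$ and under the scaling
\begin{equation}\label{scale}
(u,v)\mapsto(\lambda^au\circ\delta_\lambda,\ \lambda^bv\circ\delta_\lambda).
\end{equation}

\subsection{Blow-up limits}

The next proposition is the doubling argument of Pol\'a\v{c}ik, Quittner and Souplet \cite{PQS}, adapted to $L$.

\begin{proposition}\label{blow}
Let $(u_i,v_i)$ be positive solutions of (\ref{Lsys}) near closed balls $\overline{B(\xi_i,r_i)}$, and suppose $r_ih_i(\xi_i)\to\infty$. Then there is a bounded positive solution in $R^N$, either of (\ref{Lsys}) or of the same system with $L$ replaced by $\Delta$. If $m\ge1$ and the balls do not meet $\{x=0\}$, the second alternative holds.
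\end{proposition}

\begin{proof}
Let $(r_i-d(\xi,\xi_i))h_i(\xi)$ attain its maximum $M_i\to\infty$ at $\xi_i'$. By (\ref{scale}) and a translation, we may assume $h_i(\xi_i')=1$ and $\xi_i'=(x_i',0)$. Then $B(\xi_i',M_i)$ lies in the given ball, and $h_i\le2$ on $B(\xi_i',M_i/2)$.

If $x_i'$ has a bounded subsequence, the H\"older and Caccioppoli estimates give a bounded nonnegative entire solution of (\ref{Lsys}), with $h=1$ at some point.

If $|x_i'|\to\infty$, use the variables $x=x_i'+X$ and $y_j=|x_i'|^{\gamma_j}Y_j$. The coefficients of $L$ converge locally uniformly to those of $\Delta$. By (\ref{box}), bounded sets in $(X,Y)$ eventually lie in $B(\xi_i',M_i/2)$. So we obtain such a solution for $\Delta$. This case occurs when the balls avoid $\{x=0\}$, since then $|x_i'|\ge M_i$.

If one component of the limit vanishes at a point, it vanishes identically, and so does the other by the equation. Hence the limit is positive.
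\end{proof}

\section{Nonexistence in the subcritical case}

The main part of Theorem \ref{th2} is the following special case.

\begin{theorem}\label{main}
If $\kappa>Q$, then (\ref{Lsys}) has no bounded positive solution in $R^N$ satisfying
\begin{equation}\label{axis}
|x|\,h(\xi)\le C.
\end{equation}
\end{theorem}

In Sections 3.1--3.3 we suppose that such a solution exists.

\subsection{Localized energy}

Let $E(R)=\int_{\Omega_R}(u^{p+1}+v^{q+1})$. Since $E(R)\le CR^Q$, there is a sequence $R\to\infty$ along which
$$
E(3R)\le3^{Q+1}E(R).
$$
We work along this sequence and write $E=E(R)$. Since $E\ge E(1)>0$ and $\kappa>Q$, a quantity is $o(E)$ if it is bounded by $C\varepsilon E+C_\varepsilon R^{Q-\kappa}$ for every small $\varepsilon>0$.

Take an even function $\eta\in C_c^\infty((-2,2))$, with $0\le\eta\le1$ and $\eta=1$ on $[-1,1]$. Define
$$
\chi(\xi)=\eta\Big(\frac{|x|}R\Big)\prod_{j=1}^k\eta\Big(\frac{y_j}{R^{1+\gamma_j}}\Big).
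$$
Then $\chi=1$ on $\Omega_R$, $\chi$ is supported in $\Omega_{2R}$, and $|\nabla_L\chi|\le C/R$. Put $f=\chi u^p$, $g=\chi v^q$, and
$$
M=\iint G\,f(\xi)g(\xi')\,d\xi d\xi',\qquad
\Phi_j=\iint|s_j\partial_{s_j}G|\,f(\xi)g(\xi')\,d\xi d\xi'.
$$
Taking $r=\varepsilon R$ in (\ref{com}) gives
\begin{equation}\label{com2}
|Gg-\chi u|\le C\varepsilon u+C_\varepsilon R^{-a}.
\end{equation}
By Proposition \ref{est}, we also have
\begin{equation}\label{mass2}
R^{-a}\int_{\Omega_{2R}}u^p+R^{-b}\int_{\Omega_{2R}}v^q\le CR^{Q-\kappa}.
\end{equation}
Multiply (\ref{com2}) by $f$ and integrate, and argue in the same way for $v$. This yields
\begin{equation}\label{M}
\int\chi^2u^{p+1}=M+o(E),\qquad\int\chi^2v^{q+1}=M+o(E).
\end{equation}
In particular, $2M\ge E-o(E)$.

\subsection{Comparison of level intervals}

Let $\mathcal G\ge0$ be a bounded, even, absolutely continuous function on $R$, nonincreasing on $[0,\infty)$. For a bounded open interval $J$, write $\mathcal G_J(t)=\int_J\mathcal G(t-t')dt'$.

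Fix $t_0\in R$. For a bounded open interval $I$ containing $t_0$, let $e_I$ be the endpoint nearest to $t_0$, the left one in case of a tie, and put
$$
D(I,J)=\mathcal G_J(t_0)-\mathcal G_J(e_I).
$$
If $t_0\notin I$, put $D(I,J)=0$.

\begin{proposition}\label{two}
Let $H=1_{(t_0,\infty)}$. For all bounded open intervals $I$ and $J$,
$$
D(I,J)+D(J,I)\le\int_I\int_J|H(t')-H(t)|\,|\mathcal G'(t-t')|\,dt'dt.
$$
\end{proposition}

\begin{proof}
The function $K=-\mathcal G'$ is odd, integrable, and nonnegative on $(0,\infty)$. Also $\mathcal G_J'(t)=\int_JK(t'-t)dt'$.

Let $c_I$ be the midpoint of $I$. Set $\sigma_I=1$ if $c_I\ge t_0$, and $\sigma_I=0$ otherwise. Whether or not $t_0\in I$, we have
$$
D(I,J)=\int_I\int_J(\sigma_I-H(t))K(t'-t)\,dt'dt.
$$
Add the corresponding formula for $D(J,I)$. Since $K$ is odd,
$$
D(I,J)+D(J,I)=\int_I\int_J(H(t')-H(t))K(t'-t)\,dt'dt+(\sigma_I-\sigma_J)A,
$$
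where
$$
A=\int_I\int_JK(t'-t)\,dt'dt=\int_0^\infty K(s)\big(\varrho(s)-\varrho(-s)\big)ds,\qquad\varrho(s)=|(I+s)\cap J|.
$$
The function $\varrho(s)$ is a nonincreasing function of $|s-(c_J-c_I)|$. Hence $(c_J-c_I)A\ge0$, and so $(\sigma_I-\sigma_J)A\le0$. The other term is the right hand side of the asserted inequality.
\end{proof}

\begin{proposition}\label{press}
For each $j$, we have $\Phi_j\ge\theta M-o(E)$.
\end{proposition}

\begin{proof}
Write $\xi=(\zeta,t)$ with $t=y_j$, and put $\ell=R^{1+\gamma_j}$. Then $\chi=\varphi(\zeta)\eta(t/\ell)$, where $|\nabla_L\varphi|\le C/R$. Fix a small $\varepsilon>0$.

{\it Step 1.} Truncation.

Let $\psi(t)=\eta(t/T)$, where $T>2\ell$ will be chosen. Define
$$
f_T=(\psi u)^p,\qquad g_T=(\psi^pv)^q,\qquad U=G(\varphi g_T),\qquad V=G(\varphi f_T).
$$
If $|x|\le2R$, then $|t'-t|\le C\ell$ on $B(\xi,\varepsilon R)$ by (\ref{box}). Hence the oscillations of $\psi^p$ and $\psi^{pq}$ on these balls tend to zero uniformly as $T\to\infty$. Since $u$ and $v$ are bounded, (\ref{com}) allows us to fix $T=T(R)$ so large that, for $|x|\le2R$,
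\begin{equation}\label{UV}
\begin{array}{l}
|U-\varphi\psi^{pq}u|\le C\varepsilon\psi^{pq}u+C_\varepsilon R^{-a},\\[2mm]
|V-\varphi\psi^pv|\le C\varepsilon\psi^pv+C_\varepsilon R^{-b}.
\end{array}
\end{equation}

For $\tau>0$, the components of the set $\{t:f_T(\zeta,t)>\tau\}$ are bounded open intervals. At an endpoint $e$ of any of them, $\psi u=\tau^{1/p}$. As $pq>1$, we have $\psi^{pq}\le\psi$. Thus (\ref{UV}) gives
\begin{equation}\label{end}
U(\zeta,e)\le(\varphi(\zeta)+C\varepsilon)\tau^{1/p}+C_\varepsilon R^{-a}.
\end{equation}
At an endpoint $e$ of a component of $\{t:g_T(\zeta,t)>\tau\}$, we have $\psi^pv=\tau^{1/q}$. Thus
\begin{equation}\label{end2}
V(\zeta,e)\le(\varphi(\zeta)+C\varepsilon)\tau^{1/q}+C_\varepsilon R^{-b}.
\end{equation}
These bounds do not depend on the lengths of the intervals.

{\it Step 2.} An inequality on each hyperplane.

Fix $|t_0|\le2\ell$, so that $\psi(t_0)=1$. For $\zeta\ne\zeta'$, Proposition \ref{ker} shows that $\mathcal G(t-t')=G((\zeta,t),(\zeta',t'))$ satisfies the hypotheses of Proposition \ref{two}. Apply that proposition to each component $I$ of $\{f_T(\zeta,\cdot)>\tau\}$ and each component $J$ of $\{g_T(\zeta',\cdot)>\tau'\}$. Sum over $I$ and $J$, and integrate against $\varphi(\zeta)\varphi(\zeta')\,d\tau d\tau'd\zeta d\zeta'$.

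The endpoints of the component through a given point are semicontinuous in the parameters, hence measurable. Tonelli's theorem applies after the endpoint terms are moved to the right hand side. For every $(\zeta,t)$,
$$
\int\varphi(\zeta')\int_0^\infty\sum_J\mathcal G_J(t)\,d\tau'd\zeta'=U(\zeta,t)<\infty.
$$
Moreover, exactly one $I$ contains $t_0$ if $\tau<u^p(\zeta,t_0)$, and none does otherwise. So the terms $D(I,J)$ contribute
$$
\int\varphi(\zeta)\int_0^{u^p(\zeta,t_0)}\big[U(\zeta,t_0)-U(\zeta,e_I)\big]\,d\tau d\zeta.
$$
By (\ref{UV}) and (\ref{end}), the bracket is at least
$$
\varphi(u-\tau^{1/p})-C\varepsilon u-C_\varepsilon R^{-a},\qquad u=u(\zeta,t_0).
$$
Also $\int_0^{u^p}(u-\tau^{1/p})d\tau=\frac{u^{p+1}}{p+1}$. The terms $D(J,I)$ are treated in the same way by (\ref{end2}). Since $f_T\le u^p$ and $g_T\le v^q$, we obtain
\begin{align*}
&\int_{t=t_0}\varphi^2\Big(\frac{u^{p+1}}{p+1}+\frac{v^{q+1}}{q+1}\Big)d\zeta\\
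&\quad\le\iint\varphi(\zeta)\varphi(\zeta')|H(t')-H(t)|\,|\partial_{s_j}G|\,u^p(\xi)v^q(\xi')\,d\xi d\xi'\\
&\qquad+\int_{t=t_0}\varphi\Big[C\varepsilon(u^{p+1}+v^{q+1})+C_\varepsilon(R^{-a}u^p+R^{-b}v^q)\Big]d\zeta.
\end{align*}
Multiply by $\eta^2(t_0/\ell)$ and integrate in $t_0$. By (\ref{mass2}) and (\ref{M}),
\begin{equation}\label{avg}
\theta M\le\iint\varphi(\zeta)\varphi(\zeta')\,w(t,t')\,|s_j\partial_{s_j}G|\,u^p(\xi)v^q(\xi')\,d\xi d\xi'+o(E),
\end{equation}
where $w(t,t')$ is the mean value of $\eta^2(\cdot/\ell)$ between $t$ and $t'$.

{\it Step 3.} Comparison with $\Phi_j$.

Let
$$
\mathcal E(\xi,\xi')=\varphi(\zeta)\varphi(\zeta')\,\big|w(t,t')-\eta(t/\ell)\eta(t'/\ell)\big|\le1.
$$
By (\ref{der}), it remains to show that $\iint\mathcal E\,G\,u^p(\xi)v^q(\xi')\,d\xi d\xi'=o(E)$.

By Proposition \ref{est}, the pairs with $d(\xi,\xi')\ge\varepsilon(R+\|\xi\|)$ contribute at most
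$$
C_\varepsilon\int\frac{u^p(\xi)\,d\xi}{(R+\|\xi\|)^a}\le C_\varepsilon\sum_{i\ge0}(2^iR)^{Q-\kappa}\le C_\varepsilon R^{Q-\kappa}.
$$
For the other pairs, (\ref{box}) gives
$$
|t-t'|\le C\varepsilon(R+\|\xi\|)^{1+\gamma_j}.
$$
If $\mathcal E\ne0$, then $\varphi(\zeta)\ne0$ and the segment between $t$ and $t'$ meets $[-2\ell,2\ell]$. For small $\varepsilon$, these facts force $\|\xi\|<3R$. Hence $|t-t'|\le C\varepsilon\ell$ and $\mathcal E\le C\varepsilon$. By (\ref{int}), these pairs contribute at most $C\varepsilon E(3R)$. So the integral in (\ref{avg}) equals $\Phi_j+o(E)$.
\end{proof}

\subsection{Pohozaev type identity in integral form}

\begin{proposition}\label{poh}
We have
$$
\sum_{j=1}^k(1+\gamma_j)\Phi_j=(Q-2-m\theta)M+o(E).
$$
\end{proposition}

\begin{proof}
If $m=0$, this is Euler's identity for the homogeneous function $G$. Assume $m\ge1$. We dilate the $x$ variables alone, and set
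$$
P(\lambda)=\iint G(x,x';s)f(\lambda x,y)g(\lambda x',y')\,d\xi d\xi'.
$$

{\it Step 1.} Differentiation of the kernel.

By a change of variables and (\ref{green}),
$$
P(\lambda)=\lambda^{Q-2-2m}\iint G(x,x';\lambda^{1+\gamma_1}s_1,\dots,\lambda^{1+\gamma_k}s_k)f(\xi)g(\xi')\,d\xi d\xi'.
$$
Proposition \ref{ker} and its proof justify differentiation under the integral sign. Thus
\begin{equation}\label{P1}
P'(1)=(Q-2-2m)M-\sum_j(1+\gamma_j)\Phi_j.
\end{equation}

{\it Step 2.} Differentiation of the sources.

The functions $f,g,\nabla_xf,\nabla_xg$ belong to $L^2$ and have compact support. By Schur's test, $G$ is bounded on $L^2$ of any compact set. Hence
\begin{equation}\label{P2}
P'(1)=\int(x\cdot\nabla_xf)\,Gg+\int(x\cdot\nabla_xg)\,Gf.
\end{equation}
We claim that $Gg$ can be replaced by $\chi u$ with an error $o(E)$.

Let $z=Gg-\chi u$. Then $|z|\le u$, and (\ref{com2}) holds. Consider separately the set where $C_\varepsilon R^{-a}\le\varepsilon u$ and its complement. On the first, $|z|\le C\varepsilon u$. On the second, $z^2u^{p-1}\le u^{p+1}\le C'_\varepsilon R^{-\kappa}$. Therefore
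\begin{equation}\label{z}
\int_{\Omega_{2R}}z^2u^{p-1}=o(E).
\end{equation}
Next, test $-Lu=v^q$ with $|x|^2\chi^2u^p$. Since $|\nabla_L(|x|\chi)|\le C$, Young's inequality gives
$$
\int|x|^2\chi^2u^{p-1}|\nabla_Lu|^2\le C\int_{\Omega_{2R}}\big(u^{p+1}+|x|^2u^pv^q\big).
$$
By (\ref{axis}),
$$
|x|^2u^pv^q\le|x|^2h^{\kappa+2}\le Ch^\kappa\le C(u^{p+1}+v^{q+1}).
$$
It follows that $\int u^{1-p}|x\cdot\nabla_xf|^2\le CE$. Together with (\ref{z}) and the Cauchy-Schwarz inequality, this proves the claim.

Integrating by parts, we find
$$
\int\chi u\,(x\cdot\nabla_xf)=-\frac{mp}{p+1}\int\chi^2u^{p+1}+O\Big(\int|x\cdot\nabla_x\chi|\,u^{p+1}\Big).
$$
On the support of $\nabla_x\chi$ we have $|x|\ge R$. So the last term is $O(R^{Q-\kappa})$ by (\ref{axis}). The second integral in (\ref{P2}) is handled in the same way. By (\ref{M}),
$$
P'(1)=-m\Big(\frac p{p+1}+\frac q{q+1}\Big)M+o(E)=-m(2-\theta)M+o(E).
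$$
Comparison with (\ref{P1}) completes the proof.
\end{proof}

\subsection{Liouville theorems and universal estimates}

\begin{proof}[Proof of Theorem \ref{main}]
Since $\sum_j(1+\gamma_j)=Q-m$, Propositions \ref{press} and \ref{poh} give
$$
(Q-m)\theta M\le(Q-2-m\theta)M+o(E).
$$
That is, $(Q\theta-Q+2)M\le o(E)$. The coefficient is positive by (\ref{sub}), while $2M\ge E-o(E)$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th2} and Corollary \ref{co1}]
By Proposition \ref{est}, we may assume $pq>1$. Then $\kappa>Q\ge N$.

The system for $\Delta$ in $R^N$ has no bounded positive solution. For $N\ge3$, this is Theorem \ref{main} with $m=0$. For $N=2$, it holds because positive superharmonic functions are constant.

Consequently, every positive entire solution of (\ref{Lsys}) satisfies (\ref{axis}). Otherwise, Proposition \ref{blow} with $r_i=|x_i|/2$ would produce a bounded positive solution for $\Delta$. By Theorem \ref{main}, (\ref{Lsys}) therefore has no bounded positive entire solution either.

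Both alternatives in Proposition \ref{blow} are now excluded. Hence there is $C=C(L,p,q)$ such that $rh(\xi)\le C$ for every positive solution defined near $\overline{B(\xi,r)}$. This is Corollary \ref{co1}. Letting $r\to\infty$ gives Theorem \ref{th2}.
\end{proof}

\section{Existence in the critical and supercritical cases}

In this section $L=\Delta_G$, and (\ref{super}) holds. In particular $\theta<1$, which means $pq>1$. Let $\mathcal C$ be the cone of nonnegative continuous functions that depend only on $|x|$ and $|y|$ and are nonincreasing in each of them.

\subsection{Monotonicity of potentials}

\begin{proposition}\label{cone}
If $f\in\mathcal C$ has compact support, then $Gf\in\mathcal C$.
\end{proposition}

\begin{proof}
Convolution of two radial nonincreasing functions is radial and nonincreasing. So we can mollify $f$ in $x$ and in $y$ within $\mathcal C$, and we may assume that $f$ is smooth. By invariance, $w=Gf$ is radial in $x$ and in $y$. By Proposition \ref{ker}, it is nonincreasing in $|y|$.

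Put $r=|x|$ and $W=r^{m-1}w_r$. For $r>0$, $w$ is smooth and
$$
r^{1-m-2\gamma}W_r+\Delta_yw=-r^{-2\gamma}f.
$$
Differentiating in $r$, we get
\begin{equation}\label{W}
(r^{1-m-2\gamma}W_r)_r+r^{1-m}\Delta_yW=-(r^{-2\gamma}f)_r\ge0.
\end{equation}

Since $\Delta_yw=G(\Delta_yf)$ is bounded, $\Delta_xw$ is bounded for $r\le1$. The divergence theorem then gives $|W|\le Cr^m$ for $r\le1$. Next, recall that $w\le C(1+\|\xi\|)^{2-Q}$. Interior elliptic estimates, rescaled by $\delta_r$, give $|W|\le Cr^{m-Q}$ for large $r$. They also show that $W\to0$ as $|y|\to\infty$, locally uniformly in $r>0$.

Thus a positive supremum of $W$ would be attained in $(0,\infty)\times R^k$. The strong maximum principle for (\ref{W}) excludes this. Hence $w_r\le0$.
\end{proof}

\subsection{Existence of entire solutions}

Let $D=\{|x|\le1,\ |y|\le1\}$. Fix a smooth function $\omega\in\mathcal C$, supported in the interior of $D$, with $\omega(0)=1$.

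\begin{theorem}\label{exist}
If (\ref{super}) holds, then (\ref{sys}) has a bounded positive solution with $u,v\in\mathcal C$. If $p=q$, we can take $u=v$.
\end{theorem}

\begin{proof}
{\it Step 1.} A family with a shooting parameter.

Let $\Sigma\subset C(D)\times C(D)$ be the closed convex set of pairs $(u,v)$ with values in $[0,1]$ that are radial and nonincreasing in $x$ and in $y$. If $p=q$, we also require $u=v$. For $\Lambda\ge1$, consider the map
$$
(u,v)\mapsto\left(\frac{1+\Lambda G(\omega v^q)}{1+\Lambda G(\omega v^q)(0)},\ \frac{1+\Lambda G(\omega u^p)}{1+\Lambda G(\omega u^p)(0)}\right).
$$
It maps $\Sigma$ into itself by Proposition \ref{cone}. It is continuous, and it is compact by the H\"older estimates. Schauder's theorem gives a fixed point. It satisfies $u(0)=v(0)=1$ and
$$
u=\lambda_1\big(\Lambda^{-1}+G(\omega v^q)\big),\qquad v=\lambda_2\big(\Lambda^{-1}+G(\omega u^p)\big),
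$$
where $\lambda_1,\lambda_2\ge(1+G\omega(0))^{-1}$. These formulas extend $u$ and $v$ to members of $\mathcal C$.

Define $A,B>0$ by $A^{pq-1}=\lambda_1\lambda_2^q$ and $B^{pq-1}=\lambda_2\lambda_1^p$. Then $A\lambda_1=B^q$ and $B\lambda_2=A^p$. So $u_\Lambda=Au$ and $v_\Lambda=Bv$ satisfy
\begin{equation}\label{fam}
u_\Lambda=\frac{v_\Lambda^q(0)}\Lambda+G(\omega v_\Lambda^q),\qquad
v_\Lambda=\frac{u_\Lambda^p(0)}\Lambda+G(\omega u_\Lambda^p).
\end{equation}
Moreover, $u_\Lambda(0)$ and $v_\Lambda(0)$ are bounded below by a positive constant independent of $\Lambda$.

{\it Step 2.} We claim that $H_\Lambda=\max\{u_\Lambda^{1/a}(0),v_\Lambda^{1/b}(0)\}\to\infty$ as $\Lambda\to\infty$.

Otherwise, $u_\Lambda$ and $v_\Lambda$ are uniformly bounded along a sequence, because their maxima are at the origin. The constants in (\ref{fam}) then tend to zero. A subsequence converges locally uniformly to $u,v\in\mathcal C$ with $u(0),v(0)>0$ and
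\begin{equation}\label{weight}
u=G(\omega v^q),\qquad v=G(\omega u^p).
\end{equation}
These functions are positive, since $G>0$. This contradicts Proposition \ref{poh2} below.

{\it Step 3.} Passage to the limit.

Set $U_\Lambda=H_\Lambda^{-a}u_\Lambda\circ\delta_{1/H_\Lambda}$ and $V_\Lambda=H_\Lambda^{-b}v_\Lambda\circ\delta_{1/H_\Lambda}$. These functions belong to $\mathcal C$, are at most $1$, and satisfy $\max\{U_\Lambda(0),V_\Lambda(0)\}=1$. They solve
$$
-\Delta_GU_\Lambda=(\omega\circ\delta_{1/H_\Lambda})V_\Lambda^q,\qquad
-\Delta_GV_\Lambda=(\omega\circ\delta_{1/H_\Lambda})U_\Lambda^p.
$$
The coefficient tends to $1$ locally uniformly. By the H\"older and Caccioppoli estimates, a subsequence converges to a nonzero solution of (\ref{sys}) with components in $\mathcal C$. It is positive as in the proof of Proposition \ref{blow}. If $p=q$, the two components agree at every stage.
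\end{proof}

\subsection{Nonexistence with a compactly supported coefficient}

It remains to prove the result used in Step 2.

\begin{proposition}\label{poh2}
If (\ref{super}) holds, then (\ref{weight}) has no positive solution with $u,v\in\mathcal C$.
\end{proposition}

\begin{proof}
Suppose it has one. The symmetry of $G$ gives
$$
S:=\int\omega u^{p+1}=\int\omega v^{q+1}>0.
$$
The symmetry and homogeneity of $G$ give
\begin{equation}\label{dil}
\int\omega u^p\,(u\circ\delta_\lambda)=\lambda^{2-Q}\int\omega v^q\,(v\circ\delta_{1/\lambda}).
\end{equation}

We differentiate this identity at $\lambda=1$. Since $u\in\mathcal C$, the difference $u\circ\delta_\lambda-u$ has one sign. So its $L^1(D)$ norm is
$$
\Big|\lambda^{-Q}\int_{\delta_\lambda D}u-\int_Du\Big|=O(|\lambda-1|).
$$
It also tends to zero uniformly on $D$. Hence $\int_D|u\circ\delta_\lambda-u|^2=o(|\lambda-1|)$. By Taylor's formula,
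$$
\int\omega u^p(u\circ\delta_\lambda-u)=\frac1{p+1}\int\omega\big(u^{p+1}\circ\delta_\lambda-u^{p+1}\big)+o(|\lambda-1|).
$$
Let $Z=x\cdot\nabla_x+(1+\gamma)y\cdot\nabla_y$. A change of variables shows that the derivative of the left hand side of (\ref{dil}) is
$$
-\frac1{p+1}\int(Q\omega+Z\omega)u^{p+1}.
$$
The same calculation applies to $v$. Thus (\ref{dil}) yields
$$
(Q-2-Q\theta)S=\int Z\omega\,\Big(\frac{u^{p+1}}{p+1}+\frac{v^{q+1}}{q+1}\Big).
$$
The left hand side is nonnegative by (\ref{super}). The right hand side is negative, because $Z\omega\le0$ and $Z\omega\not\equiv0$. This is a contradiction.
\end{proof}

Theorems \ref{th2} and \ref{exist} together prove Theorem \ref{th1}.

\begin{proof}[Proof of Corollary \ref{co2}]
In the standard coordinates of $H^n$,
$$
\Delta_H=\Delta_z+4|z|^2\partial_t^2+4\partial_t\Theta,
$$
where $\Theta$ generates the circle action. On circle invariant functions the last term vanishes. With $x=z$ and $y=t/2$, the operator becomes $\Delta_G$ for $m=2n$, $k=1$ and $\gamma=1$, so that $\frac{Q-2}Q=\frac n{n+1}$. The nonexistence follows from Theorem \ref{th1}. The solutions given by that theorem are radial in $z$, hence circle invariant, and they are smooth by subelliptic regularity.
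\end{proof}

\begin{thebibliography}{99}

\bibitem{AM} C. T. Anh, B. K. My, Liouville-type theorems for elliptic inequalities involving the $\Delta_\lambda$-Laplace operator, Complex Var. Elliptic Equ. 61 (2016).

\bibitem{ACGW} W. Ao, H. Chan, M. d. M. Gonz\'alez, J. Wei, Existence of positive weak solutions for fractional Lane-Emden equations with prescribed singular sets, Calc. Var. Partial Differential Equations 57 (2018).

\bibitem{BP} I. Birindelli, J. Prajapat, Nonlinear Liouville theorems in the Heisenberg group via the moving plane method, Comm. Partial Differential Equations 24 (1999).

\bibitem{Br} F. Brock, Continuous rearrangement and symmetry of solutions of elliptic problems, Proc. Indian Acad. Sci. Math. Sci. 110 (2000).

\bibitem{CHVY} J. A. Carrillo, S. Hittmeir, B. Volzone, Y. Yao, Nonlinear aggregation-diffusion equations: radial symmetry and long time asymptotics, Invent. Math. 218 (2019).

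\bibitem{DL} L. D'Ambrosio, S. Lucente, Nonlinear Liouville theorems for Grushin and Tricomi operators, J. Differential Equations 193 (2003).

\bibitem{DP} A. T. Duong, Q. H. Phan, Liouville type theorem for nonlinear elliptic system involving Grushin operator, J. Math. Anal. Appl. 454 (2017).

\bibitem{Fr} B. Franchi, Weighted Sobolev-Poincar\'e inequalities and pointwise estimates for a class of degenerate elliptic equations, Trans. Amer. Math. Soc. 327 (1991).

\bibitem{FL} B. Franchi, E. Lanconelli, An embedding theorem for Sobolev spaces related to non-smooth vector fields and Harnack inequality, Comm. Partial Differential Equations 9 (1984).

\bibitem{KL} A. E. Kogoj, E. Lanconelli, On semilinear $\Delta_\lambda$-Laplace equation, Nonlinear Anal. 75 (2012).

\bibitem{KRZ} V. Kumar, M. Ruzhansky, R. Zhang, Liouville type theorems for subelliptic systems on the Heisenberg group with general nonlinearity, Ann. Fenn. Math. 49 (2024).

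\bibitem{LL} Y. Lei, C. Li, Sharp criteria of Liouville type for some nonlinear systems, arXiv:1301.6235.

\bibitem{MO} X.-N. Ma, Q. Ou, A Liouville theorem for a class semilinear elliptic equations on the Heisenberg group, Adv. Math. 413 (2023).

\bibitem{MW} L. Mei, J. Wei, A proof of the fractional Lane-Emden conjecture, arXiv:2610.10188.

\bibitem{Mi} E. Mitidieri, A Rellich type identity and applications, Comm. Partial Differential Equations 18 (1993).

\bibitem{MM} R. Monti, D. Morbidelli, Kelvin transform for Grushin operators and critical semilinear equations, Duke Math. J. 131 (2006).

\bibitem{Mo} D. D. Monticelli, Maximum principles and the method of moving planes for a class of degenerate elliptic linear operators, J. Eur. Math. Soc. 12 (2010).

\bibitem{OAI} OpenAI, The subcritical H\'enon-Lane-Emden conjecture, preprint, September 24, 2026, github.com/openai/math.

\bibitem{PQS} P. Pol\'a\v{c}ik, P. Quittner, Ph. Souplet, Singularity and decay estimates in superlinear problems via Liouville-type theorems. I, Duke Math. J. 139 (2007).

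\bibitem{SZ} J. Serrin, H. Zou, Existence of positive solutions of the Lane-Emden system, Atti Sem. Mat. Fis. Univ. Modena 46 (1998), suppl.

\bibitem{So} Ph. Souplet, The proof of the Lane-Emden conjecture in four space dimensions, Adv. Math. 221 (2009).

\bibitem{St} K.-T. Sturm, Analysis on local Dirichlet spaces. III. The parabolic Harnack inequality, J. Math. Pures Appl. 75 (1996).

\bibitem{WW} J. Wei, K. Wu, On singular solutions of Lane-Emden equation on the Heisenberg group, Adv. Nonlinear Stud. 23 (2023).

\bibitem{Yu} X. Yu, Liouville type theorem for nonlinear elliptic equation involving Grushin operators, Commun. Contemp. Math. 17 (2015).

\bibitem{Zh} Y. Zheng, Liouville theorems to system of elliptic differential inequalities on the Heisenberg group, arXiv:2106.01724.

\end{thebibliography}

\end{document}
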